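# A short proof of Mosco convergence for graph-directed nonlocal energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aboud, Alonso Ruiz and Vaughan studied discrete energies on the dyadic points of $[0,1]$ whose jump kernels are comparable to $|x-y|^{-1-2s}$. Their main theorem is that, for $s<1/2$, these energies Mosco converge to an energy comparable to the squared Gagliardo seminorm. We give a proof in four short steps, valid for all $s\in(0,1)$. It rests on weak-\* compactness, Jensen's inequality and the formula for a variance. We also recover their results for the other indices of the graph-directed construction. Two independent supplements prove Mosco convergence for those indices, which was left open, and determine when their definition of the limit energy makes sense.

## 1. Setting and results

### 1.1 The energies

Fix an index $i\ge1$ and $s\in(0,1)$, and put $h_n=2^{-n}/i$. The construction of [1] gives nodes $p\in V_n$ and cells $U_n(p)$ as follows.

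* If $i=1$, let $X=[0,1]$ and $\Omega=\{(x,y)\in X^2:x\ne y\}$. The nodes are $kh_n$ for $0\le k\le2^n$, and $U_n(p)=[p-h_n/2,\,p+h_n/2)\cap X$.
* If $i\ge2$, let $X_-=[0,1/i]$, $X_+=[1-1/i,1]$, $X=X_-\cup X_+$ and $\Omega=(X_-\times X_+)\cup(X_+\times X_-)$. The nodes are $kh_n$ and $1-kh_n$ for $0\le k<2^n$. The cell $U_n(p)$ is $[p,p+h_n)$ for $p\in X_-$ and $(p-h_n,p]$ for $p\in X_+$.

A *wire* is a pair of nodes $(p,q)\in\Omega$. A symmetric kernel $j_n$ on the wires defines the energy
$$E_n(v)=\sum_{(p,q)\in V_n^2\cap\Omega}j_n(p,q)\,(v(p)-v(q))^2\,|U_n(p)|\,|U_n(q)|.$$
Assumption 4.2 of [1] is that, for constants $0<\lambda\le\Lambda$ independent of $n$,
$$\lambda|p-q|^{-1-2s}\le j_n(p,q)\le\Lambda|p-q|^{-1-2s}\quad\text{on all wires.}\tag{K}$$
The kernels in [1] also have a product structure, which we recall in §4. We call such kernels *graph-directed*.

We identify functions on $V_n$ with functions that are constant on cells. These form a subspace $H_n$ of $L^2=L^2(X)$, whose norm is written $\|\cdot\|$. Let $P_n:L^2\to H_n$ be the orthogonal projection, which averages over cells. Let $S_nf=f|_{V_n}\in H_n$ be the sample of an everywhere defined function $f$. Put
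$$Du(x,y)=u(x)-u(y),\qquad d\nu=\frac{\mathbf 1_\Omega\,dx\,dy}{|x-y|^{1+2s}},\qquad [u]^2=\int(Du)^2\,d\nu,$$
and let $\mathcal F=\{u\in L^2:[u]<\infty\}$, with norm $(\|u\|^2+[u]^2)^{1/2}$. This space is $H^s([0,1])$ for $i=1$, the space $H^s([0,\frac12],[\frac12,1])$ of [1] for $i=2$, and $L^2$ for $i\ge3$.

The energies $E_n$ *Γ-converge* to $\mathcal E:L^2\to[0,\infty]$ if two conditions hold for every $u\in L^2$:

1. $\liminf E_n(v_n)\ge\mathcal E(u)$ whenever $v_n\in H_n$ and $v_n\to u$ in $L^2$.
2. $\limsup E_n(v_n)\le\mathcal E(u)$ for some such sequence.

They *Mosco converge* if, in addition, condition 1 holds for weakly convergent sequences. This is [1, Definition 5.1].

### 1.2 Previous results

The limit energy is defined in [1] by
$$\mathcal E^{(\infty)}(u)=\lim_{n\to\infty}E_n(S_nu).\tag{1}$$
Under (K), the main results stated there are the following.

* **[1, Theorem 5.2].** For $i=1$ and $s<1/2$, the energies $E_n$ Mosco converge to $\mathcal E^{(\infty)}$.
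* **[1, Theorem 5.4].** For all $i$ and $s$, they Γ-converge to $\mathcal E^{(\infty)}$.
* **[1, Theorem 4.7 and Remark 4.8].** The limit equals $\lim E_n(P_nu)$. It lies between $\lambda[u]^2$ and $\Lambda[u]^2$ for $i\le2$, and is a bounded form on $L^2$ for $i\ge3$. Its domain is $\mathcal F$, which is the closure in the energy norm of $\mathrm{Lip}$, $C^{1/2}$ or $L^\infty$, for $i=1$, $i=2$ or $i\ge3$ respectively.

I know of no proof other than the original one. It passes through sixteen lemmas and propositions. It uses the Hardy–Littlewood maximal theorem, the Banach–Saks theorem, a criterion of Chen, Kim and Kumagai [3], density of smooth functions in $H^s$, and the compact embedding $H^s\subset L^2$. The restriction $s<1/2$ arises because that proof needs step functions to lie in $H^s$.

By [1, Remark 5.3], the results of [3] give Mosco convergence for all $i$ and $s$ under an extra approximate monotonicity hypothesis. Whether this hypothesis can be removed is left open there. For ergodic random kernels on lattices, Flegel and Heida [6] proved Mosco convergence using discrete fractional Sobolev embeddings.

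### 1.3 The meaning of the limit

Two points are tacit in (1).

First, the limit has to exist. We require this only for Lipschitz functions:
$$\lim_{n\to\infty}E_n(S_nf)\ \text{ exists for every Lipschitz } f.\tag{L}$$
This does not weaken the theorems of [1], whose limit energy is undefined without (L). Proposition 3 shows that (L) does not follow from (K), and that without (L) there is no Γ-limit at all.

Second, the nodes form a null set, so $S_nu$ depends on the representative of $u\in L^2$. For example, the function equal to $x$ at the nodes and to $0$ elsewhere represents $0$, but has the same samples as $x$. One must either use (1) for regular functions and take the closure, or choose representatives. We treat both readings, and they give the same energy.

### 1.4 Results

Let $\mathcal C$ be the space of Lipschitz functions on $X$ if $i=1$, of $\frac12$-Hölder functions if $i=2$, and of continuous functions if $i\ge3$.

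**Theorem 1.** *Let $i\ge1$ and $s\in(0,1)$, and let $j_n$ be any symmetric kernels satisfying (K) and (L). There is a symmetric measurable $a:\Omega\to[\lambda,\Lambda]$ such that $\mathcal E(u)=\int a\,(Du)^2\,d\nu$ has the following properties.*

**(a)** *$E_n(S_nf)\to\mathcal E(f)<\infty$ for every $f\in\mathcal C$.*

**(b)** *If $v_n\in H_n$ and $v_n\to u$ in $L^2$, then $\liminf E_n(v_n)\ge\mathcal E(u)$.*

**(c)** *$P_nu\to u$ and $E_n(P_nu)\to\mathcal E(u)$ for every $u\in L^2$. Hence $E_n$ Γ-converges to $\mathcal E$.*

**(d)** *If $i=1$, then $E_n$ Mosco converges to $\mathcal E$.*

**(e)** *$\mathcal E$ is a Dirichlet form with domain $\mathcal F$, and Lipschitz functions are dense in $\mathcal F$.*

*Under (K) alone, (L) and all these conclusions hold along a subsequence.*

By (a) and (e), $\mathcal E$ is the closure of (1). So (d) gives Theorem 5.2 of [1], now for every $s\in(0,1)$, and (c) gives Theorem 5.4. Parts (a), (c), (e) and the bounds on $a$ give Theorem 4.7 and Remark 4.8, since each of the dense classes listed there lies between $\mathrm{Lip}$ and $\mathcal F$.

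The next two results are supplements. The proof of Theorem 1 does not use them.

**Theorem 2.** *For graph-directed kernels satisfying (K) and (L), $E_n$ Mosco converges to $\mathcal E$ for all $i\ge1$ and $s\in(0,1)$.*

**Proposition 3.** *Assume (K).*

**(i)** *If $E_n$ Γ-converges, then (L) holds. For $i=1$ and every $s$, there are graph-directed kernels satisfying (K) but not (L).*

**(ii)** *Assume (L) and $(i,s)\ne(1,\frac12)$. Then every $u\in L^2$ has a representative for which $S_nu\to u$ in $L^2$ and $E_n(S_nu)\to\mathcal E(u)\in[0,\infty]$. With these representatives, (1) holds literally on all of $L^2$.*

**(iii)** *For $(i,s)=(1,\frac12)$, some $u\in\mathcal F$ has no such representative.*

### 1.5 What is simpler

The whole proof of Mosco convergence on the interval is §2. It uses no theorem about fractional Sobolev spaces and no result from [1] or [3]. The saving comes from three choices.

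* We pass to the limit in the kernels first. The lower bound is then a pairing of a weak-\* limit with a strong limit.
* Jensen's inequality makes $P_nu$ a recovery sequence for every $u$ at once, with no approximation by regular functions.
* Compactness is read off from $E_n$ itself, so step functions need not lie in $H^s$.

The individual devices have precedents. Weak-\* limits of coefficients govern the continuum problem, as Bellido and Evgrafov [2] showed, following [5]. Piecewise constant kernels appear in [1, 3], and truncation near the diagonal is standard there and in [7]. Step 4 applies to $E_n$ the averaging argument behind the compact embedding in [4, Theorem 7.1]. The use of compactness to pass from Γ-convergence to Mosco convergence goes back to Mosco [8].

Below, $C$ denotes constants independent of $n$.

## 2. Proof of Theorem 1(a)–(d)

For almost every $x\in X$, let $x_n$ be the node whose level-$n$ cell contains $x$. On $\Omega$ put $k_n(x,y)=j_n(x_n,y_n)$, with $k_n=0$ where $x_n=y_n$, and put $a_n=|x-y|^{1+2s}k_n$. Then
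$$E_n(v)=\iint_\Omega k_n\,(Dv)^2\,dx\,dy=\int a_n\,(Dv)^2\,d\nu\qquad(v\in H_n).\tag{2}$$
If $(x,y)\in\Omega$ and $x_n\ne y_n$, then
$$|x-y|\le|x_n-y_n|+h_n\le2|x_n-y_n|.\tag{3}$$
So (K) gives $0\le a_n\le8\Lambda$.

**Step 1: the limit kernel, and (a).** The sequence $a_n$ is bounded in $L^\infty(\nu)$, the dual of the separable space $L^1(\nu)$. Thus every subsequence has a weak-\* convergent subsequence. Let $a$ be any such limit, and put $\mathcal E_a(u)=\int a\,(Du)^2\,d\nu$. The function $a$ is symmetric. It satisfies $\lambda\le a\le\Lambda$ by (K), because $|x_n-y_n|/|x-y|\to1$ uniformly on each set $\Omega_\varepsilon=\Omega\cap\{|x-y|>\varepsilon\}$.

Let $f\in\mathcal C$. Then $|Df|\le C|x-y|^\alpha$, where $\alpha=1,\frac12,0$ for $i=1$, $i=2$, $i\ge3$ respectively. Put $\gamma=2\alpha-1-2s$. In each case $|x-y|^\gamma$ is Lebesgue integrable on $\Omega$, so $f\in\mathcal F$. Where $k_n\ne0$, (K) and (3) give
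$$k_n(DS_nf)^2\le C|x_n-y_n|^\gamma\le C(1+|x-y|^\gamma),\qquad k_n(Df)^2\le C|x-y|^\gamma .$$
The difference of the two left-hand sides tends to $0$ almost everywhere, since $f$ is continuous. By dominated convergence, along the subsequence defining $a$,
$$E_n(S_nf)=\int a_n\,(Df)^2\,d\nu+o(1)\longrightarrow\mathcal E_a(f).\tag{4}$$
In particular, (L) holds along that subsequence. Everything below works verbatim along subsequences, so this accounts for the last sentence of the theorem.

By (4) and (L), all the forms $\mathcal E_a$ agree on Lipschitz functions. For Lipschitz $f,g$ with disjoint supports,
$$\mathcal E_a(f-g)-\mathcal E_a(f+g)=8\int a(x,y)f(x)g(y)\,d\nu .$$
These numbers determine $a$ almost everywhere: let $f$ and $g$ tend to indicators of disjoint closed intervals. So $a$ is unique, and the whole sequence $a_n$ converges weak-\* to $a$. With $\mathcal E=\mathcal E_a$, (4) is (a).

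**Step 2: the lower bound (b).** If $v_n\to u$ in $L^2$, then $Dv_n\to Du$ in $L^2(X^2)$. Hence $(Dv_n)^2\to(Du)^2$ in $L^1(\Omega_\varepsilon,\nu)$, and
$$E_n(v_n)\ge\int_{\Omega_\varepsilon}a_n\,(Dv_n)^2\,d\nu\longrightarrow\int_{\Omega_\varepsilon}a\,(Du)^2\,d\nu .$$
Now let $\varepsilon\downarrow0$.

**Step 3: the recovery sequence (c).** We have $P_nu\to u$ for continuous $u$, and hence for all $u\in L^2$, because the $P_n$ are contractions. By (b), it remains to show that $\limsup E_n(P_nu)\le\mathcal E(u)$. We may assume $\mathcal E(u)<\infty$, that is, $(Du)^2\in L^1(\nu)$.

On each rectangle $U_n(p)\times U_n(q)$, the kernel $k_n$ is constant and $DP_nu$ is the mean of $Du$. By Jensen's inequality,
$$E_n(P_nu)\le\iint_\Omega k_n\,(Du)^2\,dx\,dy=\int a_n\,(Du)^2\,d\nu\longrightarrow\mathcal E(u).\tag{5}$$

**Step 4: weakly convergent sequences (d).** Let $i=1$, $v_n\in H_n$ and $v_n\rightharpoonup u$. We may assume that $\liminf E_n(v_n)$ is finite and, after passing to a subsequence, that it is a limit. By (b), it suffices to show that $v_n\to u$ strongly.

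Split $[0,1]$ into $m$ equal intervals $I$, and let $A_m$ be the orthogonal projection that averages over them. Suppose $h_n\le1/m$. If $x,y\in I$ and $Dv_n(x,y)\ne0$, then $0<|x_n-y_n|\le2/m$, so $k_n(x,y)\ge\lambda(m/2)^{1+2s}$. The formula for a variance gives
$$\|v_n\|^2-\|A_mv_n\|^2=\frac m2\sum_I\iint_{I\times I}(Dv_n)^2\,dx\,dy\le\frac1\lambda\Big(\frac2m\Big)^{2s}E_n(v_n).$$
Since $A_m$ has finite rank, $\|A_mv_n\|\to\|A_mu\|\le\|u\|$. Letting $n\to\infty$ and then $m\to\infty$ gives $\limsup\|v_n\|\le\|u\|$. Together with weak convergence, this implies $v_n\to u$. ∎

## 3. Proof of Theorem 1(e)

The form $\mathcal E$ is lower semicontinuous on $L^2$ by Fatou's lemma, hence closed. Normal contractions do not increase $|Du|$, so it is Markovian. Its domain is $\mathcal F$ because $\lambda\le a\le\Lambda$.

It remains to approximate $u\in\mathcal F$ by Lipschitz functions. For $i\ge3$ this is immediate, since $[u]\le C\|u\|$.

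For $i=1$ the fact is classical, and we recall a proof. Take $0\le\varphi\in C_c^\infty(0,1)$ with integral $1$, and put
$$u_\varepsilon(x)=\int_0^1u\big((1-\varepsilon)x+\varepsilon t\big)\varphi(t)\,dt.$$
Then $u_\varepsilon\in C^\infty[0,1]$ and $u_\varepsilon\to u$ in $L^2$. Jensen's inequality and scaling give $[u_\varepsilon]^2\le(1-\varepsilon)^{2s-1}[u]^2$. So $u_\varepsilon\to u$ weakly in the Hilbert space $\mathcal F$, and a weakly dense subspace is dense.

For $i=2$, let $B=(\frac12-\varepsilon,\frac12+\varepsilon)$, with halves $B_\pm$. Let $c$ be the mean of $u$ on $B$, and put $w=(u-c)\mathbf 1_B$. The quantity $\eta_\varepsilon=\int_{B\times B}(Du)^2\,d\nu$ tends to $0$ with $\varepsilon$. Since $\int_{B_-}w=-\int_{B_+}w$, expanding the square gives
$$\varepsilon\|w\|^2\le\iint_{B_-\times B_+}(Dw)^2\,dx\,dy\le(2\varepsilon)^{1+2s}\eta_\varepsilon .$$
Pairs in $\Omega\setminus B^2$ are at distance at least $\varepsilon$, so
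$$[w]^2\le\eta_\varepsilon+2\|w\|^2\int_\varepsilon^\infty t^{-1-2s}\,dt\le C\eta_\varepsilon .$$
Thus $u-w\to u$ in $\mathcal F$, and $u-w$ is constant near $\frac12$. Finally, $[g]\le C_\varepsilon\|g\|$ for all $g$ vanishing on $B$. Hence $u-w-c$ is a limit in $\mathcal F$ of smooth functions vanishing on $B$. ∎

This completes the proof of Theorem 1.

## 4. Supplement: Mosco convergence for every index

We first recall the graph-directed kernels of [1, §§2–3]. Consider the directed graph on $\mathbb N$ with one edge $\ell\to2\ell$, two edges $\ell\to2\ell-1$ and, if $\ell\ge2$, one edge $\ell\to2\ell-2$. An edge $\ell\to\ell'$ has a weight $r_{\ell,\ell'}>0$. For a path $\sigma$, let $\delta_\sigma$ be the product of its weights.

The level-$0$ wire $\{0,1\}$ corresponds to the empty path at $i$. A level-$n$ wire of length $\ell h_n$ has one child for each edge leaving $\ell$. The children are obtained by moving neither, one or both endpoints inward by $h_{n+1}$. This matches the level-$n$ wires $\{p,q\}$ bijectively with the paths $\sigma$ of length $n$ starting at $i$. The path of $\{p,q\}$ ends at $|p-q|/h_n$, and
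$$j_n(p,q)=\big(\delta_\sigma\,|U_n(p)|\,|U_n(q)|\big)^{-1}.\tag{6}$$

**Proof of Theorem 2.** By Theorem 1, we need only the lower bound for weakly convergent sequences when $i\ge2$.

The level-$n$ wires correspond to the level-$n$ dyadic squares of $T=X_-\times X_+$, and children correspond to subsquares. So almost every $z=(x,y)\in T$ determines an infinite path, with vertices $\ell_n(z)=(y_n-x_n)/h_n$.

*On small squares, $k_n$ is nearly a function of $\ell_n$.* Let $\omega_n(\ell,\ell')$ be the maximum minus the minimum of $\log\delta_\sigma$ over paths of length $n$ from $\ell$ to $\ell'$. Put $\theta_n(z)=\omega_n(i,\ell_n(z))$. Concatenating paths, and then using (K) and (6), we get
$$\theta_m(z)+\omega_{n-m}\big(\ell_m(z),\ell_n(z)\big)\le\theta_n(z)\le\log(\Lambda/\lambda)\qquad(m\le n).\tag{7}$$
Hence $\theta_n$ increases to a bounded function $\theta$, and $\|\theta-\theta_m\|_{L^2(T)}\to0$.

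Let $k_{n,m}(z)$ be the minimum of $k_n(z')$ over the points $z'$ in the level-$m$ square of $z$ that have $\ell_n(z')=\ell_n(z)$. The length-$n$ paths of $z$ and $z'$ share their first $m$ edges and their endpoint. So (7) gives $k_{n,m}\ge e^{-(\theta-\theta_m)}k_n$, and therefore
$$0\le k_n-k_{n,m}\le(\theta-\theta_m)\,k_n.\tag{8}$$

Let $G\subset T$ be a finite union of dyadic squares at positive distance from the diagonal. On $G$ we have $k_n\le M$, with $M$ independent of $n$.

*Claim: if $w_n\rightharpoonup0$ in $L^2(X)$, then $k_nDw_n\rightharpoonup0$ in $L^2(G)$.*

Fix a level-$m$ square $I\times J\subset G$, and put $\rho_n(x)=\int_Jk_{n,m}(x,y)\,dy$ for $x\in I$. On this square, $k_{n,m}$ depends only on $y_n-x_n$. Moving $x$ to a neighbouring cell therefore replaces just one term of the sum defining $\rho_n$, and changes $\rho_n$ by at most $Mh_n$.

So $\rho_n$ is within $Mh_n$ of an $M$-Lipschitz function with values in $[0,M]$. By the Arzelà–Ascoli theorem, $(\rho_n)$ is precompact in $L^2(I)$, whence $\int_I\rho_nw_n\to0$. The same holds with $x$ and $y$ exchanged. Thus $\iint_{I\times J}k_{n,m}Dw_n\to0$.

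Now split any dyadic square $Q\subset G$ into level-$m$ squares. By (8),
$$\limsup_{n\to\infty}\Big|\iint_Qk_n\,Dw_n\Big|\le M\,\|\theta-\theta_m\|_{L^2(T)}\,\sup_n\|Dw_n\|_{L^2(T)},$$
and the right side tends to $0$ as $m\to\infty$. The sequence $k_nDw_n$ is bounded in $L^2(G)$, and the indicators of dyadic squares span a dense subspace. This proves the claim.

*Conclusion.* Let $v_n\in H_n$ and $v_n\rightharpoonup u$, and put $w_n=v_n-u$. By the claim and Step 1,
$$E_n(v_n)\ge2\iint_Gk_n\big((Du)^2+2\,Du\,Dw_n\big)\,dx\,dy\longrightarrow2\int_Ga\,(Du)^2\,d\nu .$$
As $G$ exhausts $T$ up to a null set, the right side increases to $\mathcal E(u)$. ∎

**Remark.** Theorem 2 fails for general kernels. Take $i\ge3$ and $j_n(kh_n,q)=2+(-1)^k$ for $q\in X_+$. Then (K) holds and $k_n\to2$ weak-\*, so (L) holds by (4). Put $v_n(kh_n)=1-(-1)^k/2$ on $X_-$ and $v_n=0$ on $X_+$. Then $v_n\rightharpoonup\mathbf 1_{X_-}$, but $E_n(v_n)=3/i^2<4/i^2=\mathcal E(\mathbf 1_{X_-})$ for $n\ge1$.

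## 5. Supplement: proof of Proposition 3

**(i)** Γ-limits are unique. They are also inherited by subsequences, since missing terms can be filled in with $P_nu$. So if $E_n$ Γ-converges, Theorem 1 shows that all weak-\* cluster points $a$ of $(a_n)$ give the same form $\mathcal E_a$. Then (4) implies (L).

For the example, put
$$\psi(\ell)=2+\cos(\pi\log_2\ell),\qquad r_{\ell,\ell'}=2^{1-2s}\Big(\frac{\ell'}{\ell}\Big)^{1+2s}\frac{\psi(\ell)}{\psi(\ell')}.$$
These weights have $r_{\ell,2\ell}>1$ and $2r_{\ell,2\ell-1}>1$, so they also meet the nondegeneracy condition of [1, §3.3]. The product along the path of a level-$n$ wire telescopes to
$$\delta_\sigma=4^n|p-q|^{1+2s}\,\frac{\psi(i)}{\psi(|p-q|/h_n)}.$$
Since $1\le\psi\le3$, (6) gives (K). For $i=1$, the functions $a_n$ converge almost everywhere to
$$\tfrac13\big(2\pm\cos(\pi\log_2|x-y|)\big),$$
with the plus sign along even $n$ and the minus sign along odd $n$. There are two distinct cluster points, so (L) fails by Step 1.

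**(ii)** For a node $p$, let $U^*(p)$ be its cell at the first level at which $p$ appears. Redefine $u(p)$ to be the mean of $u$ over $U^*(p)$. Put
$$w_n=S_nu-P_nu,\qquad d_n=\|P_nu-P_{n-1}u\|.$$
Then $w_n=0$ on $V_n\setminus V_{n-1}$, and $w_n=w_{n-1}+P_{n-1}u-P_nu$ on $V_{n-1}$. For $p\in V_{n-1}$, the cell $U_n(p)$ lies in $U_{n-1}(p)$ and has half its length. Hence
$$\|w_n\|\le2^{-1/2}\|w_{n-1}\|+d_n.\tag{9}$$
Since $d_n\to0$, we get $w_n\to0$ and $S_nu\to u$.

If $u\notin\mathcal F$, Theorem 1(b) now gives $E_n(S_nu)\to\infty$. Let $u\in\mathcal F$. Since $E_n^{1/2}$ is a seminorm, by Theorem 1(c) it suffices to prove that $E_n(w_n)\to0$.

*Case $i=1$.* Summing (K) over $q$ gives $E_n(w_n)\le C4^{ns}\|w_n\|^2$. The formula for a variance gives
$$\|u-P_nu\|^2\le h_n^{2s}\int_{|x-y|\le h_n}(Du)^2\,d\nu,$$
so $d_n=o(2^{-ns})$. If $s<\frac12$, then (9) yields $\|w_n\|=o(2^{-ns})$, as required.

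If $s>\frac12$, take instead $u(p)=\lim_mP_mu(p)$. For $m>n$, the function $p\mapsto P_mu(p)-P_{m-1}u(p)$ on $V_n$ has norm at most $2^{(m-n)/2}d_m$ in $H_n$. So the limit exists, and again
$$\|w_n\|\le\sum_{m>n}2^{(m-n)/2}d_m=o(2^{-ns}).$$

*Case $i\ge3$.* Here $E_n(w_n)\le C\|w_n\|^2\to0$.

*Case $i=2$.* If $u$ is constant near $\frac12$, then $w_n$ vanishes at all nodes in a fixed neighbourhood of $\frac12$, and again $E_n(w_n)\le C\|w_n\|^2\to0$. Such functions are dense in $\mathcal F$ by §3, and $w_n$ is linear in $u$. So it suffices to prove $E_n(w_n)\le C[u]^2$ with $C$ independent of $u$ and $n$.

By (5), $E_n(P_nu)\le8\Lambda[u]^2$. For a wire $(p,q)$ we have $|x-y|\le|p-q|$ on $U^*(p)\times U^*(q)$. Jensen's inequality therefore gives
$$E_n(S_nu)\le\Lambda\int\beta(x)\beta(y)\,(Du)^2\,d\nu,\qquad\text{where }\ \beta=\sum_{p\in V_n}\frac{h_n}{|U^*(p)|}\mathbf 1_{U^*(p)}\le\sum_{m=0}^n2^{m-n}\le2 .$$
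These two bounds give the required estimate.

**(iii)** Let $(i,s)=(1,\frac12)$. Suppose that $S_nu\to u$ in $L^2$ and that $E_n(S_nu)$ is bounded. Keeping only the shortest wires gives
$$\sum_k\big(u((k+1)h_n)-u(kh_n)\big)^2\le C.$$
Fix $N$. For $n\ge N$, let $t_n$ be the mean of $S_nu$ on $[0,2^{-N}]$. It is given by the trapezoid rule, so $|t_N-u(0)|\le C$. Also, $t_{n+1}-t_n$ is $2^{N-n-2}$ times a signed sum of $2^{n+1-N}$ distinct nearest-neighbour increments at level $n+1$. By the Cauchy–Schwarz inequality, $|t_{n+1}-t_n|\le C2^{(N-n)/2}$, with $C$ independent of $N$.

Summing over $n$ shows that the means of $u$ on $[0,2^{-N}]$ are bounded in $N$. This is false for $u(x)=\log\log(e/x)$. That function lies in $H^{1/2}([0,1])$, because it is the trace of $\log\log(e/|z|)$, which belongs to $H^1$ of the unit disc. ∎
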